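\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,dsfont,hyperref}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\id}{\mathds{1}}
\newcommand{\Ed}{E_{\mathrm d}}
\newcommand{\Eq}{E_{\mathrm q}}
\renewcommand{\thesubsection}{\thesection.\Alph{subsection}}

\begin{document}

\title{Optimal Precision and Work Fluctuations in\\ Multi-Mode Gaussian Battery Charging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A quantum battery should receive the intended energy reliably, and not merely on average. For bosonic batteries charged by Gaussian unitaries, the best possible precision is known for a single mode. For several modes of different frequencies it has remained unclear what can be gained by coupling them. Here, we determine the minimal energy variance over all Gaussian unitaries, for any number of modes, any frequencies, any temperature, and any energy input. The minimum follows from a water-filling rule, and we construct a state that attains it. This state is always separable, but within explicit windows of the input energy no uncorrelated state performs as well. We also obtain the exact minimum of the work fluctuations, at all energies for identical modes and above an explicit threshold for arbitrary frequencies. For large inputs, coupling the modes reduces both quantities, compared with the best local protocol, by a factor that depends only on the temperature and the two extreme frequencies, and that can be arbitrarily large.
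\end{abstract}

\section{Introduction}

How well energy can be stored in a quantum system, and later retrieved, depends on the control that is available~\cite{Goold,Campaioli}. For harmonic oscillators, the operations most readily implemented are the Gaussian unitaries, which are composed of displacements, squeezers, phase shifters, and beam splitters~\cite{Weedbrook}. Their effect on the \emph{average} energy is well understood. The states from which they extract no work have been characterized~\cite{Brown}, and the extractable work is known for any number of modes~\cite{Quintela}. So are limits on Gaussian cooling~\cite{Png} and on redistributing the work that Gaussian operations cannot reach~\cite{LiAdesso}.

Less is known about the \emph{spread} of the energy. Friis and Huber~\cite{FH} considered charging a thermal battery by an amount $\Delta E$, and asked how small the final energy variance and the work fluctuations can be. For one mode they found that the best Gaussian protocols combine squeezing and displacement, and that both quantities then grow sublinearly with $\Delta E$. For several modes they restricted attention to local operations, expecting little benefit from beam splitters, and left the role of correlations open.

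Later work has treated finite-dimensional batteries~\cite{Bakh} and, in the bosonic case, modes of equal frequency. Konar \emph{et al.}~\cite{Konar} compared squeezing and displacement chargers on families of multi-mode states and conjectured that entanglement does not help. Polo-Rodr\'iguez and Centrone~\cite{Polo} used the Gaussian limit to witness non-Gaussianity. So did R\'acz, Ruppert, and Filip~\cite{Racz}, who also showed that the total photon-number variance of independent modes, possibly mixed on beam splitters, is smallest when a single mode holds all photons. At equal frequencies, however, beam splitters commute with the Hamiltonian. At unequal frequencies they change both the mean and the variance of the energy, and the modes also start with different amounts of thermal noise. To our knowledge, the optimization has not been solved in this setting, even for two modes.

Here, we solve it for the energy variance with no restriction on the number of modes, the frequencies, the temperature, or the energy input. The optimal protocol moves thermal noise out of the mode that stores the charge, and distributes it over the other modes according to a water-filling rule. We find exactly when local operations suffice and when the final state has to be correlated. For the work fluctuations, we obtain the exact minimum at all energies for identical modes, and at all sufficiently large energies for arbitrary frequencies.

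We define the problem in Sec.~\ref{sec:setup}, treat the precision in Sec.~\ref{sec:prec} and the fluctuations in Sec.~\ref{sec:fluc}, and conclude in Sec.~\ref{sec:concl}. The Appendix contains the proofs.

\section{Charging a multi-mode quantum battery}\label{sec:setup}

The battery consists of $N$ modes with Hamiltonian $H=\sum_j\omega_ja_j^\dagger a_j$, where $0<\omega_1\le\dots\le\omega_N$ and $\hbar=k_{\mathrm B}=1$. It starts in the Gibbs state $\tau$ at temperature $T=1/\beta\ge0$, and a unitary $U$ takes it to $\rho=U\tau U^\dagger$. Following Ref.~\cite{FH}, we fix the energy input $\Delta E=\tr[H(\rho-\tau)]$ and consider the final variance and the work fluctuations,
\begin{align}
V(\rho)&=\tr(H^2\rho)-[\tr(H\rho)]^2,\\
(\Delta W)^2&=\sum_{k,l}\langle k|\tau|k\rangle\,|\langle l|U|k\rangle|^2\,(E_l-E_k-\Delta E)^2,
\end{align}
where $H|k\rangle=E_k|k\rangle$. Because $\tau$ is diagonal in this basis, $(\Delta W)^2$ is the variance of $U^\dagger HU-H$ in the state $\tau$.

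We collect the quadratures in $X=(x_1,p_1,\dots,x_N,p_N)^T$, with $[X_k,X_l]=i\Omega_{kl}$, and normalize covariance matrices so that the vacuum has $\Gamma=\id$. With $\nu_j=\coth(\beta\omega_j/2)$ and $f_j=\omega_j\nu_j$, let
\begin{equation}
h=\bigoplus_j\omega_j\id_2,\qquad D=\bigoplus_j\nu_j\id_2,\qquad F=hD .
\end{equation}
Then $H=\frac12X^ThX$ up to a constant, and $D$ is the covariance matrix of $\tau$. The $\nu_j$ are nonincreasing in $j$, while the $f_j$ are nondecreasing.

A Gaussian unitary acts as $U^\dagger XU=SX+\xi$ with $S$ symplectic. It produces first moments $\xi$ and the covariance matrix $\Gamma=SDS^T$. By Williamson's theorem~\cite{Weedbrook}, the reachable $\Gamma$ are exactly those with symplectic eigenvalues $\nu_1,\dots,\nu_N$. In terms of
\begin{equation}
M=h^{1/2}\Gamma h^{1/2},\qquad \eta=h^{1/2}\xi,\qquad K=S^ThS,\qquad Y=K-h,
\end{equation}
the three quantities of interest are (see Appendix~\ref{app:moments})
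\begin{align}
\Delta E&=\tfrac14\tr(M-F)+\Ed=\tfrac14\tr(DY)+\Ed,\label{eq:E}\\
V(\rho)&=V(\tau)+\tfrac18\tr(M^2-F^2)+\tfrac12\eta^TM\eta,\label{eq:V}\\
(\Delta W)^2&=\tfrac18\tr[(DY)^2]+\tfrac14\tr(hY)+\tfrac12\eta^TM\eta.\label{eq:W}
\end{align}
Here $\Ed=\frac12\|\eta\|^2$ is the energy spent on displacement and $V(\tau)=\frac14\sum_j(f_j^2-\omega_j^2)$. If $\mu$ denotes the smallest eigenvalue of $M$, then
\begin{equation}
\tfrac12\eta^TM\eta\ge\mu\Ed ,\label{eq:disp}
\end{equation}
with equality when $\eta$ is a corresponding eigenvector. One would therefore like $\mu$ to be small. Since $\det M=\det F$ is fixed, other eigenvalues then have to grow, and the task is to let them do so at the least cost.

\section{Charging Precision for Multi-Mode Gaussian Unitaries}\label{sec:prec}

\subsection{Local charging}\label{sec:local}

Let us begin with one mode and drop its label. Squeezing with parameter $r$ gives $M$ the eigenvalues $m=fe^{-2r}$ and $L=fe^{2r}$. In these variables, the optimum of Ref.~\cite{FH} reads
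\begin{equation}
\Delta E=\frac{L-f}{2}+\frac{(L-m)^2}{4m},\qquad
V(\rho)-V(\tau)=\frac{L^2-f^2}{4}+\frac{(L-m)^2}{8}.\label{eq:single}
\end{equation}
The slope of the variance with respect to $\Delta E$ is $m$, which decreases with the input. The added variance thus has the form $f^2\psi(\Delta E/f)$, where $\psi$ is concave and $\psi(0)=0$. This expression is subadditive in $\Delta E$ and increasing in $f$. Since variances add for local unitaries, the best local protocol stores all of the energy in mode $1$. In particular, the even split proposed in Ref.~\cite{FH} for equal frequencies is not optimal, in agreement with the observation of Ref.~\cite{Racz} for pure states.

\subsection{Optimal precision for arbitrary frequencies and temperatures}\label{sec:opt}

Now let $U$ be any Gaussian unitary. We assign to each mode a floor $f_j$ and a ceiling
\begin{equation}
g_1=\infty,\qquad g_j=\omega_j\nu_{j-1}\ge f_j\quad(j\ge2).
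\end{equation}
The ceiling is the value that $f_j$ would take if mode $j$ held the thermal state of mode $j-1$. As in classical water-filling~\cite{CT}, we fill all modes to a common level $L\ge f_1$, as far as their floors and ceilings allow, and define
\begin{equation}
c_j(L)=\min\bigl\{\max\{L,f_j\},\,g_j\bigr\},\qquad
m(L)=L\prod_{j=1}^N\frac{f_j^2}{c_j(L)^2}.\label{eq:c}
\end{equation}
Our main result is the following. \emph{For every $N$, all frequencies, every $T\ge0$, and every $\Delta E\ge0$, there is a unique $L\ge f_1$ such that}
\begin{equation}
\Delta E=\mathcal E(L):=\frac12\sum_{j=1}^N(c_j-f_j)+\frac{(L-m)^2}{4m},\label{eq:EL}
\end{equation}
\emph{and the minimum of $V(\rho)$ over all Gaussian unitaries with energy input $\Delta E$ is}
\begin{equation}
V_{\min}=\mathcal V(L):=V(\tau)+\frac14\sum_{j=1}^N(c_j^2-f_j^2)+\frac{(L-m)^2}{8}.\label{eq:VL}
\end{equation}
\emph{Moreover, $dV_{\min}/d\Delta E=m(L)$, and $V_{\min}$ is strictly concave in $\Delta E$.} For $N=1$ this reduces to Eq.~\eqref{eq:single}.

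An optimal state can be written down explicitly. Let $\gamma_j=c_j/\omega_j$, and determine $u\in\mathbb R^N$ from the partial fraction expansion
\begin{equation}
\prod_{j=1}^N\frac{s-\nu_j^2}{s-\gamma_j^2}=1+\sum_{j=1}^N\frac{\gamma_ju_j^2}{s-\gamma_j^2},\qquad u_j=0\ \text{ if }\ c_j\ne L.\label{eq:pf}
\end{equation}
The state has no correlations between positions and momenta, and its position and momentum blocks are
\begin{equation}
\Gamma_x=\diag(\gamma_j)-uu^T,\qquad \Gamma_p=\diag(\gamma_j),\qquad
\xi_x=\sqrt{\frac{L}{2m}}\;u,\qquad \xi_p=0.\label{eq:state}
\end{equation}
It is thus a product of thermal states from which the noise in one collective quadrature has been partly removed, and which is displaced along that direction.

We prove these statements in Appendix~\ref{app:var}. The idea is to take an arbitrary protocol and raise the smallest eigenvalue of its matrix $M$ to a suitable level. This is a perturbation of rank one, so it can move each symplectic eigenvalue only as far as the next one, which is the origin of the floors and ceilings. A majorization inequality then reduces the matrix problem to a convex problem in $N$ numbers.

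\subsection{The role of correlations}\label{sec:corr}

Let us first note that \emph{entanglement in the final state is never needed}. The matrix $\Gamma_p^{1/2}\Gamma_x\Gamma_p^{1/2}$ has eigenvalues $\nu_j^2\ge1$, so that $\Gamma_x\oplus\Gamma_p\ge\Gamma_p^{-1}\oplus\Gamma_p$. The right-hand side describes a product of squeezed vacua. The state~\eqref{eq:state} is therefore a mixture of displaced copies of this product, and is fully separable~\cite{WW}. This supports the conjecture of Ref.~\cite{Konar} as far as the charged state is concerned.

Operations that couple the modes, on the other hand, do help. For $\Delta E>0$, the equality conditions of our bound give two criteria, which are derived in Appendix~\ref{app:prod}.
\begin{enumerate}
\item[(i)] \emph{A local unitary is optimal if and only if $L\le f_j$ for all $j$ with $\nu_j<\nu_1$.}
\item[(ii)] \emph{A product state is optimal if and only if $L$ lies in none of the windows $(f_j,g_j)$, $j\ge2$.}
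\end{enumerate}
The $j$-th window is nonempty exactly when $T>0$ and $\omega_j>\omega_{j-1}$. Local operations thus suffice at zero temperature and for identical modes. In every other battery they fail beyond a finite energy, and there is a range of energies in which every optimal state is correlated.

For two modes, the optimal protocol passes through three regimes. For $L\le\omega_2\nu_2$ it charges mode $1$ alone. For $\omega_2\nu_2<L<\omega_2\nu_1$ it correlates the modes, with $c_1=c_2=L$ and $m=(f_1f_2)^2/L^3$. For $L\ge\omega_2\nu_1$ it swaps the modes and then charges mode $1$.

For general $N\ge2$, the last regime begins at $L=g:=\max_{j\ge2}g_j$. From there on, it is optimal to perform the \emph{cyclic shift} that moves the state of each mode $j<N$ to mode $j+1$ and that of mode $N$ to mode $1$, and then to squeeze and displace mode $1$. The same sequence of swaps appears in optimal Gaussian cooling~\cite{Png}. In this regime $m=\kappa^2/L$, where
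\begin{equation}
\kappa=\omega_1\nu_N .
\end{equation}
Equation~\eqref{eq:EL} becomes $\Delta E=L^3/(4\kappa^2)+O(1)$, and hence
\begin{equation}
V_{\min}=\tfrac38\,(4\kappa^2\Delta E)^{2/3}+O(1)\qquad(\Delta E\to\infty).\label{eq:Vasym}
\end{equation}
The optimal local variance $V_{\mathrm{loc}}$ obeys the same formula with $f_1=\omega_1\nu_1$ in place of $\kappa$, so that
\begin{equation}
\lim_{\Delta E\to\infty}\frac{V_{\mathrm{loc}}}{V_{\min}}=\left(\frac{\coth(\beta\omega_1/2)}{\coth(\beta\omega_N/2)}\right)^{4/3}.\label{eq:ratio}
\end{equation}
At high temperatures this ratio approaches $(\omega_N/\omega_1)^{4/3}$, which can be arbitrarily large already for two modes. At the same time, Eq.~\eqref{eq:Vasym} shows that no finite number of modes improves the exponent $2/3$.

\section{Charging Fluctuations for Multi-Mode Gaussian Unitaries}\label{sec:fluc}

At $T=0$ one has $(\Delta W)^2=V(\rho)$, so that Sec.~\ref{sec:opt} already gives the minimum. We therefore take $T>0$ and define
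\begin{equation}
\sigma_j=\sqrt{\nu_j^2-1},\qquad R_j=\omega_j\Bigl(\nu_j-\frac1{\nu_j}\Bigr)=\frac{2\omega_j}{\sinh(\beta\omega_j)} .
\end{equation}
Both are positive and nonincreasing in $j$.

\subsection{A shift-and-squeeze protocol}

Consider again the cyclic shift, followed by squeezing of mode $1$ with $r\ge0$ and a displacement along the squeezed quadrature. In this section we write $L=\kappa e^{2r}$ and $m=\kappa e^{-2r}$. By Eqs.~\eqref{eq:E} and~\eqref{eq:W}, the energy input and the fluctuations before the displacement are
\begin{align}
\Eq(L)&=\tfrac12\sum_{j<N}(\omega_{j+1}-\omega_j)(\nu_j-\nu_N)+\tfrac14(L+m-2\kappa),\\
Q(L)&=\tfrac14\sum_{j<N}\sigma_j^2(\omega_{j+1}-\omega_j)^2+\tfrac14\sigma_N^2(\omega_N-\omega_1)^2\nonumber\\
&\quad+\tfrac18\bigl[(L-R_N)^2+(m-R_N)^2-2(\kappa-R_N)^2\bigr].
\end{align}
The displacement supplies the remaining energy, which brings the fluctuations to
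\begin{equation}
\Phi(L)=Q(L)+m\,[\Delta E-\Eq(L)].
\end{equation}
Let $L_0=\max\{\kappa,R_N\}$ and suppose that $\Delta E\ge\Eq(L_0)$. Then $\Phi$ is minimized at the unique solution $L\ge L_0$ of
\begin{equation}
\Delta E=\Eq(L)+\frac{(L-m)(L-R_N)}{4m}.\label{eq:EW}
\end{equation}
The last term is the displacement energy. It is nonnegative, so the protocol can be realized, and its fluctuations are
\begin{equation}
(\Delta W_*)^2=Q(L)+\tfrac14(L-m)(L-R_N).\label{eq:Wstar}
\end{equation}

\subsection{Minimal fluctuations}

\emph{If all frequencies are equal, then $(\Delta W_*)^2$ is the minimum over all Gaussian unitaries for every $\Delta E\ge0$.} In this case the shift can be omitted and only one mode is charged.\footnote{For $N=1$ and $\bar n=(\nu-1)/2$, Eq.~\eqref{eq:W} gives $(\Delta W)^2=V(\rho)+V(\tau)-2\omega^2\bar n(1+\bar n)\cosh2r$. The corresponding expression in Ref.~\cite{FH} has $\bar n(1+\bar n\cosh 2r)$ in place of $\bar n(1+\bar n)\cosh2r$. Our optimal squeezing for $T>0$ therefore differs from the one given there, although the leading asymptotics agree.}

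If the frequencies are not all equal, let $\delta$ be the smallest nonzero difference between them, and set
\begin{equation}
m_0=\min\left\{\frac{\omega_1}{\nu_1},\ \frac{\delta\,\sigma_N^2}{\nu_1-\nu_N},\ \frac{\omega_1\kappa}{2g}\right\}>0.\label{eq:m0}
\end{equation}
\emph{Then $(\Delta W_*)^2$ is the minimum over all Gaussian unitaries whenever}
\begin{equation}
\Delta E\ge\Eq(L_0)\qquad\text{and}\qquad(\Delta W_*)^2\le m_0\,\Delta E .\label{eq:cond}
\end{equation}
Both statements are proved in Appendix~\ref{app:fluc}.

For large inputs, Eq.~\eqref{eq:EW} gives $L=(4\kappa^2\Delta E)^{1/3}+R_N/3+O(\Delta E^{-1/3})$, and Eq.~\eqref{eq:Wstar} gives $(\Delta W_*)^2=\frac38L^2-\frac12R_NL+O(1)$. This grows sublinearly in $\Delta E$, so condition~\eqref{eq:cond} holds for all sufficiently large inputs, and
\begin{equation}
(\Delta W_{\min})^2=\tfrac38\,(4\kappa^2\Delta E)^{2/3}-\tfrac14R_N\,(4\kappa^2\Delta E)^{1/3}+O(1).
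\end{equation}
For local unitaries the fluctuations of the modes add, and the argument of Sec.~\ref{sec:local} applies to the leading term. The asymptotic advantage over local protocols is therefore again given by Eq.~\eqref{eq:ratio}.

We have not optimized the threshold~\eqref{eq:cond}, but some threshold is unavoidable, because other protocols take over at low energies. For instance, consider a beam splitter with small angle between two modes whose frequencies differ by $\delta$. Equations~\eqref{eq:E} and~\eqref{eq:W} give $(\Delta W)^2/\Delta E\to\delta\coth(\beta\delta/2)$ as the angle vanishes. The best local protocol has the initial slope $\omega_1\coth(\beta\omega_1/2)$, so the beam splitter is better if $\delta<\omega_1$.

\section{Conclusion}\label{sec:concl}

We have determined the best precision with which Gaussian unitaries can charge a thermal battery of arbitrarily many modes. The answer requires solving one monotone scalar equation, whatever the number of modes. It also settles what correlations contribute to the precision. An entangled final state is never required, whereas separable correlations are indispensable in the windows $f_j<L<g_j$. For large inputs, both the variance and the work fluctuations are minimized by storing the charge in the mode of lowest frequency, after that mode has been given the thermal state of the mode of highest frequency.

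These results also matter for experiments that aim to surpass Gaussian charging. If a battery has several frequencies and $T>0$, a variance below the local optimum does not indicate a non-Gaussian unitary. The appropriate benchmark is Eq.~\eqref{eq:VL}.

Some questions remain. For unequal frequencies and $T>0$, we have not determined the minimal work fluctuations outside the range~\eqref{eq:cond}. We have also not addressed the worst-case multi-mode protocols, or the time needed to carry out the optimal ones.

\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{subsection}{0}
\setcounter{equation}{0}
\renewcommand{\thesubsection}{A.\arabic{subsection}}
\renewcommand{\thesubsubsection}{A.\arabic{subsection}.\Roman{subsubsection}}
\renewcommand{\theequation}{A.\arabic{equation}}

\subsection{Variances of quadratic observables}\label{app:moments}

In a centred Gaussian state, $\langle XX^T\rangle=\frac12(\Gamma+i\Omega)$ and all odd moments vanish. For a real symmetric matrix $A$ and a real vector $b$, Wick's theorem gives
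\begin{align}
\operatorname{Var}\bigl(\tfrac12X^TAX+b^TX\bigr)&=\tfrac18\tr[A(\Gamma+i\Omega)A(\Gamma-i\Omega)]+\tfrac12b^T\Gamma b\nonumber\\
&=\tfrac18\tr[(A\Gamma)^2+(A\Omega)^2]+\tfrac12b^T\Gamma b .
\end{align}
Taking $A=h$, $b=h\xi$, and $\Gamma=SDS^T$ yields Eq.~\eqref{eq:V}. For $U^\dagger HU-H$ we take $A=Y$, $b=S^Th\xi$, and $\Gamma=D$. Since $\tr[(K\Omega)^2]=\tr[(h\Omega)^2]=-\tr h^2$ and $\Omega h\Omega=-h$, we have $\tr[(Y\Omega)^2]=2\tr(hY)$, which yields Eq.~\eqref{eq:W}. Equation~\eqref{eq:E} follows from $\langle\frac12X^ThX\rangle=\frac14\tr(h\Gamma)+\frac12\xi^Th\xi$ and $\tr M=\tr(DK)$.

\subsection{Inequalities for symplectic eigenvalues}

Let $A>0$ be a real $2N\times2N$ matrix with symplectic eigenvalues $s_j$, so that $\det A=\prod_js_j^2$. We write $x_+=\max\{x,0\}$, and apply functions to symmetric matrices through their eigenvalues. We need three facts. The first is standard. The second is a case of the multiplicative Lidskii theorem of Li and Mathias~\cite{LM}, and special cases of it appear in Refs.~\cite{BJ,Quintela}. Our proofs of the second and third adapt the matrix splitting of Ref.~\cite{LM}.

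\paragraph{(a) Monotonicity and interlacing.} \emph{If $A'\ge A$, then the increasingly ordered symplectic eigenvalues satisfy $s_j'\ge s_j$. If $A'-A$ has rank at most one, then also $s_j'\le s_{j+1}$ for $j<N$.}

For $t>0$, Williamson's theorem shows that the Hermitian matrix $A+it\Omega$ is congruent to a matrix with eigenvalues $s_j\pm t$. Its number of negative eigenvalues is hence the number of $s_j$ below $t$. Adding a positive semidefinite matrix cannot increase this number, and adding one of rank one lowers it by at most one.

\paragraph{(b) Majorization.} \emph{Let $B=\bigoplus_jb_j\id_2>0$, where one of the sequences $(b_j)$ and $(s_j)$ is nondecreasing and the other is nonincreasing. If $\varphi(e^x)$ is convex in $x$, then}
\begin{equation}
\tr\varphi(B^{1/2}AB^{1/2})\ge2\sum_j\varphi(b_js_j).\label{eq:maj}
\end{equation}

Let $C=B^{1/2}AB^{1/2}$, and for $t>0$ let $A_t=B^{-1/2}\max\{C,t\}B^{-1/2}$. Then $A_t\ge A$ and $A_t\ge tB^{-1}$. The sequences $(s_j)$ and $(t/b_j)$ are ordered in the same way, so by (a) the corresponding symplectic eigenvalues of $A_t$ are at least $\max\{s_j,t/b_j\}$. Taking determinants gives $\det\max\{C,t\}\ge\prod_j\max\{b_js_j,t\}^2$, that is,
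\begin{equation}
\tr(\ln C-\ln t)_+\ge2\sum_j\bigl(\ln(b_js_j)-\ln t\bigr)_+ .
\end{equation}
In addition, $\tr\ln C=2\sum_j\ln(b_js_j)$. These relations state that the eigenvalues of $\ln C$ majorize the numbers $\ln(b_js_j)$, each taken twice. This implies Eq.~\eqref{eq:maj}~\cite{MOA}.

\paragraph{(c) A weighted distance bound.} \emph{Let $\Lambda=\bigoplus_j\sigma_j\id_2>0$ and $P=\bigoplus_jw_j\id_2>0$, where $(\sigma_j)$ is nonincreasing and $(w_j)$ and $(s_j)$ are nondecreasing. Then}
\begin{equation}
\tr\bigl[(\Lambda(A-P))^2\bigr]\ge2\sum_j\sigma_j^2\,(s_j-w_j)_+^2 .\label{eq:dist}
\end{equation}

Let $C=\Lambda^{1/2}(A-P)\Lambda^{1/2}$, and for $t\ge0$ let $A_t=P+\Lambda^{-1/2}\max\{C,t\}\Lambda^{-1/2}$. Then $A_t\ge A$ and $A_t\ge P+t\Lambda^{-1}$. Since $w_j+t/\sigma_j$ is nondecreasing, the $j$-th smallest symplectic eigenvalue of $A_t$ is at least $\max\{s_j,w_j+t/\sigma_j\}$. Applying (b) to $A_t$ with $B=\Lambda$ and $\varphi(x)=x$, and subtracting $\tr(\Lambda P)+2Nt$, gives
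\begin{equation}
\tr(C-t)_+\ge2\sum_j\bigl(\sigma_j(s_j-w_j)-t\bigr)_+ .
\end{equation}
We integrate over $t\ge0$, using $2\int_0^\infty(x-t)_+\,dt=x_+^2$. Equation~\eqref{eq:dist} then follows from $\tr C^2\ge\tr C_+^2$.

\subsection{Minimal variance}\label{app:var}

\subsubsection{Properties of the water-filling curve}

The functions $c_j$, $m$, $\mathcal E$, and $\mathcal V$ are continuous in $L$, with $m(f_1)=f_1$ and $\mathcal E(f_1)=0$. They are smooth except at the finitely many points $f_j$ and $g_j$. Away from these points, let $n$ be the number of indices with $f_j<L<g_j$, and let $q=m/L$. Since $c_1=L$, we have $n\ge1$ and $m\le f_1^2/L$, and hence $q\le1$. Differentiation gives
\begin{align}
m'&=-(2n-1)q<0,\\
\mathcal E'&=\frac{n-1}{2}+\frac{2n+1}{4q}-\frac{(2n-1)q}{4}\ge\frac n2,\\
\mathcal V'&=\frac{nL}{2}+\frac L4(1-q)\bigl[1+(2n-1)q\bigr]=m\,\mathcal E'.
\end{align}
Thus $m$ decreases strictly from $f_1$ to $0$, and $\mathcal E$ increases strictly from $0$ to $\infty$. In particular, Eq.~\eqref{eq:EL} has a unique solution. For any two levels $\ell$ and $L$ we also obtain
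\begin{equation}
\mathcal V(\ell)+m(\ell)\bigl[\mathcal E(L)-\mathcal E(\ell)\bigr]-\mathcal V(L)=\int_\ell^L\bigl[m(\ell)-m(s)\bigr]\mathcal E'(s)\,ds\ge0,\label{eq:tangent}
\end{equation}
with equality only for $\ell=L$.

\subsubsection{Construction of the optimal state}\label{app:constr}

We first show that Eq.~\eqref{eq:pf} has a real solution $u$; such expansions are familiar from rank-one eigenvalue problems~\cite{Golub}. The bounds $f_j\le c_j\le g_j$ mean that
\begin{equation}
\gamma_1\ge\nu_1\ge\gamma_2\ge\nu_2\ge\dots\ge\gamma_N\ge\nu_N .
\end{equation}
After cancelling equal neighbours in this chain, the poles and zeros of the left-hand side of Eq.~\eqref{eq:pf} alternate strictly, and the largest is a pole. All poles are hence simple. Their residues are positive, because equally many zeros and poles lie above each of them.

If $c_j\ne L$, then either $L<f_j$ and $\gamma_j=\nu_j$, or $L>g_j$ and $\gamma_j=\nu_{j-1}$. Two such indices are never matched with the same factor $s-\nu_j^2$, since this would require $g_{j+1}<L<f_j$, whereas $g_{j+1}\ge f_j$. All denominators with $c_j\ne L$ can therefore be cancelled. Every pole thus equals $\gamma_j^2$ for some $j$ with $c_j=L$. We assign its residue to one such $j$, which defines $u$.

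For the state~\eqref{eq:state}, the matrix determinant lemma gives
\begin{equation}
\det\bigl(s-\Gamma_p^{1/2}\Gamma_x\Gamma_p^{1/2}\bigr)=\prod_j(s-\gamma_j^2)\Bigl(1+\sum_k\frac{\gamma_ku_k^2}{s-\gamma_k^2}\Bigr)=\prod_j(s-\nu_j^2).
\end{equation}
Hence $\Gamma_x>0$, the symplectic eigenvalues are the $\nu_j$, and the state can be reached from $\tau$ by a Gaussian unitary.

The associated matrix $M$ is
\begin{equation}
M_L=\bigl[\diag(c_j)-zz^T\bigr]\oplus\diag(c_j),\qquad z_j=\sqrt{\omega_j}\,u_j .
\end{equation}
The vector $z$ is supported on indices with $c_j=L$. The eigenvalues of $M_L$ are therefore the $c_j$, each taken twice, except that one copy of $L$ is replaced by $L-\|z\|^2$. From $\det M_L=\prod_jf_j^2$ we find $L-\|z\|^2=m$. The vector $\eta=\sqrt{L/(2m)}\,z$ lies in the corresponding eigenspace, and $\Ed=L(L-m)/(4m)$. Inserting these values into Eqs.~\eqref{eq:E} and~\eqref{eq:V} gives $\Delta E=\mathcal E(L)$ and $V(\rho)=\mathcal V(L)$.

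\subsubsection{Proof of optimality}\label{app:lower}

Consider any Gaussian unitary with energy input $\Delta E=\mathcal E(L)$. Let $\mu$ be the smallest eigenvalue of its matrix $M$, with unit eigenvector $v$. From $\Gamma\ge\mu h^{-1}$ and (a) we obtain $\mu\le f_j$ for all $j$. There is hence a unique $\ell\ge f_1$ with $m(\ell)=\mu$. Equations~\eqref{eq:E}, \eqref{eq:V}, and~\eqref{eq:disp} give
\begin{equation}
V(\rho)\ge V(\tau)+\mu\,\Delta E+\tfrac18\tr\bigl[(M-\mu)^2-(F-\mu)^2\bigr].\label{eq:lb}
\end{equation}
For the state constructed above at level $\ell$, this relation is an equality, with $M=M_\ell$ and energy input $\mathcal E(\ell)$. It therefore suffices to prove
\begin{equation}
\tr(M-\mu)^2\ge\tr(M_\ell-\mu)^2=2\sum_j\bigl(c_j(\ell)-\mu\bigr)^2-(\ell-\mu)^2.\label{eq:goal}
\end{equation}
Indeed, Eq.~\eqref{eq:lb} then gives $V(\rho)\ge\mathcal V(\ell)+m(\ell)[\Delta E-\mathcal E(\ell)]$, which is at least $\mathcal V(L)$ by Eq.~\eqref{eq:tangent}.

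To prove Eq.~\eqref{eq:goal}, we raise the smallest eigenvalue to $\ell$ by setting
\begin{equation}
M'=M+(\ell-\mu)vv^T,\qquad\Gamma'=h^{-1/2}M'h^{-1/2}.
\end{equation}
Let $\nu_1'\ge\dots\ge\nu_N'$ be the symplectic eigenvalues of $\Gamma'$, let $y_j=\omega_j\nu_j'$, and abbreviate $c_j=c_j(\ell)$. By (a), and because $\det M'=(\ell/\mu)\det F$,
\begin{equation}
f_j\le y_j\le g_j,\qquad\prod_jy_j^2=\frac\ell\mu\prod_jf_j^2=\prod_jc_j^2 .\label{eq:box}
\end{equation}
Next, we apply (b) with $B=h$ and $\varphi(x)=(x-\mu)_+^2$. Since $M'\ge\mu$ and $y_j\ge\mu$, we obtain
\begin{equation}
\tr(M-\mu)^2+(\ell-\mu)^2=\tr(M'-\mu)^2\ge2\sum_j(y_j-\mu)^2 .\label{eq:step}
\end{equation}
For $y\ge\mu$, the function $(y-\mu)^2$ is strictly convex in $\ln y$, and its derivative with respect to $\ln y$ is the increasing function $t(y)=2y(y-\mu)$. Therefore,
\begin{equation}
\sum_j\bigl[(y_j-\mu)^2-(c_j-\mu)^2\bigr]\ge\sum_jt(c_j)\ln\frac{y_j}{c_j}\ge t(\ell)\sum_j\ln\frac{y_j}{c_j}=0.\label{eq:fill}
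\end{equation}
The second inequality holds term by term: if $c_j>\ell$, then $c_j=f_j\le y_j$, and if $c_j<\ell$, then $c_j=g_j\ge y_j$. The last equality is Eq.~\eqref{eq:box}. Equations~\eqref{eq:step} and~\eqref{eq:fill} together give Eq.~\eqref{eq:goal}, which completes the proof.

\subsubsection{Local unitaries and product states}\label{app:prod}

Let $\Delta E>0$. By the strictness in Eqs.~\eqref{eq:tangent} and~\eqref{eq:fill}, every optimal protocol satisfies
\begin{equation}
\ell=L\qquad\text{and}\qquad\nu_j'=\gamma_j(L)\quad\text{for all }j,\label{eq:equality}
\end{equation}
for every choice of the eigenvector $v$.

For criterion (i), it suffices to examine the best local protocol, which acts on mode $1$ only. There $v$ belongs to mode $1$, so that $\nu_j'=\nu_j$ for $j\ge2$. Optimality thus requires $c_j=f_j$ for all $j\ge2$, which is equivalent to the condition in (i). Conversely, under this condition Eqs.~\eqref{eq:EL} and~\eqref{eq:VL} reduce to Eq.~\eqref{eq:single}.

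For criterion (ii), suppose that $\rho$ is a product state. Then $M$ is block diagonal, and $v$ can be chosen within one mode. Hence at most one symplectic eigenvalue of $\Gamma'$ lies outside $\{\nu_1,\dots,\nu_N\}$. If $f_j<L<g_j$ for some $j\ge2$, however, both $\gamma_1>\nu_1$ and $\gamma_j\in(\nu_j,\nu_{j-1})$ lie outside this set, contradicting Eq.~\eqref{eq:equality}.

Conversely, suppose that $L$ lies in no window, and let $k$ be the largest index with $f_k<L$. Then $c_j=g_j$ for $2\le j\le k$, $c_j=f_j$ for $j>k$, and $m=(\omega_1\nu_k)^2/L$. Shift the first $k$ modes cyclically, squeeze mode $1$ with $e^{2r}=L/(\omega_1\nu_k)$, and displace it along the squeezed quadrature. The result is a product state whose matrix $M$ has the same eigenvalues as $M_L$, and which is therefore optimal.

\subsection{Minimal fluctuations}\label{app:fluc}

Differentiating $\Phi$ with $m=\kappa^2/L$ gives
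\begin{equation}
\Phi'(L)=\frac mL\left[\Eq(L)+\frac{(L-m)(L-R_N)}{4m}-\Delta E\right].
\end{equation}
If $\Delta E\ge\Eq(L_0)$, the bracket is nonpositive for $\kappa\le L\le L_0$, and it increases strictly and without bound for $L\ge L_0$. Hence $(\Delta W_*)^2=\min_{L\ge\kappa}\Phi(L)$. It remains to show that no other protocol does better.

Let $R=\bigoplus_jR_j\id_2$. For any $K>0$ and $\mu>0$, write $Y=K-h$ and $\tilde M=D^{1/2}KD^{1/2}$, and define
\begin{align}
J_\mu(K)&=\tr[(DY)^2]+2\tr[(h-\mu D)Y]\nonumber\\
&=\tr(\tilde M-R-\mu)^2-\tr(F-R-\mu)^2 .\label{eq:J}
\end{align}
The two forms agree because $F-R=hD^{-1}$. For $K=S^ThS$, the matrices $\tilde M$ and $M$ have the same eigenvalues, since they equal $A^TA$ and $AA^T$ for $A=h^{1/2}SD^{1/2}$. Equations~\eqref{eq:E}, \eqref{eq:W}, and~\eqref{eq:disp} then give
\begin{equation}
(\Delta W)^2\ge\mu\,\Delta E+\tfrac18J_\mu(K)\qquad\text{for all }0<\mu\le\lambda_{\min}(\tilde M).\label{eq:Wlb}
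\end{equation}
The shift-and-squeeze protocol with $L=\ell$ and $m=\mu=\kappa^2/\ell$ has
\begin{equation}
K_*=\Bigl(\bigoplus_{j<N}\omega_{j+1}\id_2\Bigr)\oplus\frac{\diag(\mu,\ell)}{\nu_N},\qquad\mu\,\Delta E+\tfrac18J_\mu(K_*)=\Phi(\ell).\label{eq:Kstar}
\end{equation}

\subsubsection{Identical modes}

For equal frequencies, $\kappa=f_1=:f$ and $R_N<f$, so that $\Eq(L_0)=0$. By the Bloch--Messiah decomposition~\cite{Weedbrook}, $\tilde M=fS^TS$ has eigenvalues $fe^{\pm2r_j}$ with $r_1\ge\dots\ge r_N\ge0$. For $\mu=fe^{-2r_1}$, the second form of Eq.~\eqref{eq:J} becomes
\begin{equation}
J_\mu(K)=4f\sum_j(\cosh2r_j-1)\bigl[f(\cosh2r_j+1)-R_N-\mu\bigr].
\end{equation}
Every term is nonnegative, because $R_N+\mu\le2f$. Keeping only the first term in Eq.~\eqref{eq:Wlb} gives $(\Delta W)^2\ge\Phi(fe^{2r_1})\ge(\Delta W_*)^2$.

\subsubsection{Reduction to diagonal matrices}

From now on, the frequencies are not all equal. Let $0<\mu\le m_0$, and let $K'>0$ have symplectic eigenvalues $\omega_1'\le\dots\le\omega_N'$ with $\omega_j'\ge\omega_j$. We claim that
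\begin{equation}
J_\mu(K')\ge J_\mu\Bigl(\bigoplus_j\omega_j'\id_2\Bigr)=2\sum_j\theta_j(\omega_j'),\label{eq:diag}
\end{equation}
where $\theta_j(y)=\nu_j^2(y-\omega_j)^2+2(\omega_j-\mu\nu_j)(y-\omega_j)$.

To see this, let $Y=K'-h$ and $a=\mu\nu_1$, and split $J_\mu(K')=J_1+J_2$ with
\begin{align}
J_1&=\tr[(DY)^2]-\tr Y^2+2\mu\tr[(\nu_1-D)Y],\\
J_2&=\tr(K'-a)^2-\tr(h-a)^2 .
\end{align}
The first entry of Eq.~\eqref{eq:m0} ensures that $a\le\omega_1\le\omega_j'$. Using (b) with $B=\id$ and $\varphi(x)=(x-a)_+^2$, we find $\tr(K'-a)^2\ge2\sum_j(\omega_j'-a)^2$.

For $J_1$, let $\Lambda=\bigoplus_j\sigma_j\id_2$. Writing $\nu_j=\cosh\alpha_j$ and $\sigma_j=\sinh\alpha_j$ shows that $\nu_j\nu_k-1\ge\sigma_j\sigma_k$, with equality for $j=k$. Comparing coefficients of the squared entries of $Y$ gives $\tr[(DY)^2]-\tr Y^2\ge\tr[(\Lambda Y)^2]$. With $Z=\mu\Lambda^{-2}(\nu_1-D)$, we complete the square to obtain
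\begin{equation}
J_1\ge\tr\bigl[(\Lambda(K'-h+Z))^2\bigr]-\tr[(\Lambda Z)^2].
\end{equation}
The matrix $h-Z$ has diagonal entries $w_j=\omega_j-\mu(\nu_1-\nu_j)/\sigma_j^2$. These satisfy $w_1=\omega_1>0$, and $w_{j+1}=w_j$ whenever $\omega_{j+1}=\omega_j$. Otherwise $w_{j+1}-w_j\ge\delta-\mu(\nu_1-\nu_N)/\sigma_N^2\ge0$, by the second entry of Eq.~\eqref{eq:m0}. We may thus apply (c) with $P=h-Z$. As $w_j\le\omega_j\le\omega_j'$, it bounds the first trace from below by $2\sum_j\sigma_j^2(\omega_j'-w_j)^2$.

Each of these inequalities is an equality for $K'=\bigoplus_j\omega_j'\id_2$, which proves Eq.~\eqref{eq:diag}.

\subsubsection{Proof of optimality}

Consider any Gaussian unitary with an energy input that satisfies Eq.~\eqref{eq:cond}. Its matrix $K$ has symplectic eigenvalues $\omega_j$. We distinguish two cases.

First, suppose that $\lambda_{\min}(\tilde M)>m_0$. Equation~\eqref{eq:diag} with $K'=K$ gives $J_{m_0}(K)\ge0$. Equation~\eqref{eq:Wlb} with $\mu=m_0$ then yields $(\Delta W)^2\ge m_0\Delta E\ge(\Delta W_*)^2$.

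Second, suppose that $\mu:=\lambda_{\min}(\tilde M)\le m_0$, with unit eigenvector $v$. Since $g\ge\omega_N$, the third entry of Eq.~\eqref{eq:m0} implies $\mu<\kappa$. Let $\ell=\kappa^2/\mu>\kappa$ and
\begin{equation}
K'=K+(\ell-\mu)D^{-1/2}vv^TD^{-1/2}.
\end{equation}
The second form of Eq.~\eqref{eq:J} and $R\ge R_N$ give
\begin{align}
J_\mu(K)&=J_\mu(K')+2(\ell-\mu)\,v^TRv-(\ell-\mu)^2\nonumber\\
&\ge J_\mu(K')+2(\ell-\mu)R_N-(\ell-\mu)^2 .\label{eq:raise}
\end{align}
By (a), the symplectic eigenvalues of $K'$ satisfy $\omega_j'\ge\omega_j$ for all $j$ and $\omega_j'\le\omega_{j+1}$ for $j<N$. We compare them with
\begin{equation}
\omega_j^*=\omega_{j+1}\quad(j<N),\qquad\omega_N^*=\frac{\ell}{\nu_N}=\frac{\omega_1\kappa}{\mu}\ge2g .
\end{equation}
Both sequences have the product $\sqrt{\ell/\mu}\,\prod_j\omega_j$.

For $y\ge\omega_j$, the function $\theta_j$ is convex, and it is nondecreasing because $\mu\nu_j\le\omega_j$. It is therefore also convex in $\ln y$. Its derivatives with respect to $\ln y$ at the comparison points, $t_j=\omega_j^*\theta_j'(\omega_j^*)$, obey
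\begin{equation}
t_j\le2\nu_j^2\omega_{j+1}^2\le2g^2\quad(j<N),\qquad t_N\ge2\omega_N^*(\omega_N^*-\omega_N)\ge4g^2 .
\end{equation}
Since $\omega_j'\le\omega_j^*$ and $t_j\le t_N$ for $j<N$, it follows that
\begin{equation}
\sum_j\bigl[\theta_j(\omega_j')-\theta_j(\omega_j^*)\bigr]\ge\sum_jt_j\ln\frac{\omega_j'}{\omega_j^*}\ge t_N\sum_j\ln\frac{\omega_j'}{\omega_j^*}=0 .
\end{equation}
Combining this with Eqs.~\eqref{eq:diag} and~\eqref{eq:raise}, we arrive at
\begin{equation}
J_\mu(K)\ge2\sum_j\theta_j(\omega_j^*)+2(\ell-\mu)R_N-(\ell-\mu)^2=J_\mu(K_*).
\end{equation}
The final equality is the first line of Eq.~\eqref{eq:raise} applied to $K_*$, with $v$ the position direction of mode $N$, for which $K'=\bigoplus_j\omega_j^*\id_2$. Equations~\eqref{eq:Wlb} and~\eqref{eq:Kstar} now give $(\Delta W)^2\ge\Phi(\ell)\ge(\Delta W_*)^2$, which completes the proof.

\end{document}
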